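\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{knownconjecture}[known]{Conjecture}
\newtheorem{knownproposition}[known]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title[The triple product property]{On the Triple Product Property in Groups with a Large Abelian Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, and let $\rho(G)$ be the largest value of $|S||T||U|/|G|$ over all $S,T,U\subseteq G$ with the triple product property. Hedtke and Murthy (for $p=2$) and Murthy (in general) conjectured that $\rho(G)\leq p^2/(2p-1)$ when $G$ has a cyclic normal subgroup of prime index $p$. We disprove this for every $p$ and show that the best possible constant is $p^2$. More generally, if $A$ is an abelian normal subgroup of index $v\geq 2$, then
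$$\frac{v^2}{\kappa}-C\lambda^{-c}\leq \rho(G)\leq \frac{v^2}{\kappa}.$$
Here $\kappa=3$ if an element of $G\setminus A$ inverts $A$ and $\kappa=1$ otherwise, $\lambda$ measures how far the remaining elements of $G\setminus A$ are from acting as $\pm1$, and $C,c>0$ depend only on $v$. For the dihedral group of order $2n$, we show that the maximum of $|S||T||U|$ is exactly $4\lfloor 2n/3\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Nonempty subsets $S,T,U\subseteq G$ have the \emph{triple product property}, or form a \emph{TPP triple}, if the equation
\begin{equation}\label{tpp}
s's^{-1}\,t't^{-1}\,u'u^{-1}=1,\qquad s,s'\in S,\quad t,t'\in T,\quad u,u'\in U,
\end{equation}
forces $s=s'$, $t=t'$ and $u=u'$. The \emph{capacity} $\beta(G)$ is the maximum of $|S||T||U|$ over all TPP triples, and the \emph{TPP ratio} is
$$\rho(G)=\beta(G)/|G|.$$
We write $G'$ for the commutator subgroup, $Z(G)$ for the center, $C_n$ for the cyclic group of order $n$, and $D_{2n}$ for the dihedral group of order $2n$.

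Suppose $A$ is an abelian normal subgroup of $G$. We write products within $A$ as sums. The quotient $K=G/A$ acts on $A$ by $ga=rar^{-1}$, where $r$ is any element of the coset $g$. Thus each $g\in K$ determines two subgroups $(g-1)A$ and $(g+1)A$, and we say that $g$ \emph{inverts} $A$ if $(g+1)A=0$.

Cohn and Umans introduced the triple product property in 2003 as a way to bound the exponent $\omega$ of matrix multiplication \cite[Theorem 4.1]{CU}.

\begin{known}[Cohn--Umans]\label{thm-cu}
If $d_1,d_2,\ldots$ are the degrees of the irreducible complex characters of $G$, then $\beta(G)^{\omega/3}\leq \sum_i d_i^\omega$.
\end{known}

This gives a nontrivial bound on $\omega$ when $\beta(G)>\sum_i d_i^3$. Abelian groups have $\rho(G)=1$, and Neumann showed that $\rho(G)$ stays bounded for groups that are close to abelian \cite[Corollary 4.2]{Neu}.

\begin{known}[Neumann]\label{thm-neu}
If $G$ has an abelian subgroup of index $v$, then $\rho(G)\leq v^2$.
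\end{known}

Cohn, Kleinberg, Szegedy and Umans \cite[Section 2]{CKSU} found a TPP triple of sets of size $2n(n-1)$ in the wreath product $C_n^3\wr C_2$, so the constant in Theorem \ref{thm-neu} cannot be lowered for $v=2$. Their construction uses an automorphism that exchanges isomorphic direct factors, which a cyclic group does not have. For cyclic subgroups, computer searches in small groups pointed to a much smaller constant. The following was proposed by Hedtke and Murthy for $p=2$ \cite[Conjecture 7.6]{HM}, and by Murthy for all $p$ \cite[Conjecture 5.1]{Mur}.

\begin{knownconjecture}\label{conj}
If $G$ has a cyclic normal subgroup of prime index $p$, then $\rho(G)\leq p^2/(2p-1)$.
\end{knownconjecture}

The main evidence for it is the case of triples of subgroups \cite[Theorem 4.1]{Mur}.

\begin{known}[Murthy]
If $G$ has an abelian normal subgroup of prime index $p$, then every TPP triple of subgroups satisfies $|S||T||U|\leq \frac{p^2}{2p-1}|G|$.
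\end{known}

Murthy \cite{Mur} also reports an unpublished proof, by another researcher, that $\rho(D_{2n})\leq 4/3$.

Our main theorem settles Conjecture \ref{conj} in the negative. It applies to any abelian normal subgroup, of any index.

\begin{theorem}\label{thm-main}
Let $A$ be an abelian normal subgroup of index $v\geq 2$ in a finite group $G$, and let $K=G/A$. Let $m$ be the least order of the groups $(g\pm1)A$ with $g\in K\setminus\{1\}$. Let $\lambda$ be the least exponent among $A$ and the groups $(g\pm1)A$ for which $g\in K\setminus\{1\}$ does not invert $A$. Put $\kappa=3$ if some $g\in K\setminus\{1\}$ inverts $A$, and $\kappa=1$ otherwise. Then
\begin{align}
\rho(G)&\leq \frac{m}{m+2}\,v^2\leq \frac{v^2}{\kappa},\quad\text{and}\label{upper}\\
\rho(G)&\geq \frac{v^2}{\kappa}-C\lambda^{-c},\label{lower}
\end{align}
where $C,c>0$ depend only on $v$.
\end{theorem}

So for fixed $v$ and large $\lambda$, the TPP ratio is close to $v^2$ unless an inversion is present, in which case it is close to $v^2/3$. In particular, the constant $4/3$ in Conjecture \ref{conj} comes from inversion and not from the subgroup being cyclic. Both behaviors can be seen in small groups.

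\medskip

\emph{Example 1:} Let $b\geq 3$ and $N=b^2-1$. In $G=\langle a,r\mid a^N=r^2=1,\ rar=a^b\rangle$, take
$$S=\{1,r\},\qquad T=\{a^{bd},\,a^{bd}r\mid 2\leq d\leq b-1\},\qquad U=\{a^x\mid 0\leq x\leq b-1\}.$$
In (\ref{tpp}) we have $u'u^{-1}=a^x$ with $|x|\leq b-1$. If $s=s'$, then $t$ and $t'$ lie in the same coset of $\langle a\rangle$, and $N$ divides $b(d'-d)+x$. This integer has absolute value less than $N$, so it vanishes, giving $d=d'$ and $x=0$. If $s\neq s'$, then $t't^{-1}=a^{bd'}ra^{-bd}$, and $N$ divides $bd-d'-x$. This is impossible, because $2\leq bd-d'-x\leq N-2$. Hence $(S,T,U)$ is a TPP triple, and
$$\rho(G)\geq \frac{2b(b-2)}{b^2-1},$$
which exceeds $4/3$ for all $b\geq 6$. For $b=6$ we obtain $G\cong C_5\times D_{14}$, of order $70$, with $\beta(G)\geq 96$.

\medskip

\emph{Example 2:} This is a slight variant of a construction in \cite{CU}. Let $n\geq 2$, let $x$ and $y$ be involutions generating $D_{2n}$, and put $S=\{1,x\}$ and $T=\{1,y\}$. Joining each $h\in D_{2n}$ to $xh$ and $yh$ produces a cycle of length $2n$. Let $U$ consist of $\lfloor 2n/3\rfloor$ vertices at mutual distance at least $3$ on this cycle. Then $u'u^{-1}\notin\{x,y,yx\}$ for all $u,u'\in U$, so $(S,T,U)$ is a TPP triple. Thus $\beta(D_{2n})\geq 4\lfloor 2n/3\rfloor$.

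\medskip

The second example turns out to be optimal for every $n$.

\begin{theorem}\label{thm-dihedral}
Let $G$ have an abelian subgroup $A$ of index $2$ and order $n\geq 2$, and suppose that the nontrivial element of $G/A$ inverts $A$. Then $\beta(G)\leq 4\lfloor 2n/3\rfloor$. In particular,
$$\beta(D_{2n})=4\lfloor 2n/3\rfloor.$$
\end{theorem}

For the groups in Conjecture \ref{conj}, Theorem \ref{thm-main} tells us exactly when Neumann's bound is approached.

\begin{corollary}\label{cor}
Let $G$ be a nonabelian finite group with a cyclic normal subgroup of prime index $p$. Put $d=|G'|$ if $p$ is odd, and $d=\min\{|G'|,|Z(G)|\}$ if $p=2$. Then
$$p^2-Cd^{-c}\leq \rho(G)\leq \frac{d}{d+2}\,p^2,$$
where $C,c>0$ depend only on $p$. Thus, for fixed $p$, we have $\rho(G)\to p^2$ if and only if $d\to\infty$.
\end{corollary}

To deduce this, let $A$ be the cyclic subgroup and let $g\in K\setminus\{1\}$. Then $(g-1)A=G'$. If $p$ is odd, then $(g+1)A\supseteq (g^p+1)A=2A$. If $p=2$, then $Z(G)\subseteq A$ and $2Z(G)\subseteq (g+1)A\subseteq Z(G)$. In both cases $m\leq d$. Moreover, all these groups are cyclic, so $d\geq 3$ implies $\kappa=1$ and $\lambda\geq d/2$. For $d\leq 2$ the lower bound is trivial once $C$ is large enough.

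The parameter $d$ is unbounded for the groups $C_n\times D_{2(n+1)}$ and, when $p$ is odd, for the nonabelian groups of order $pq$ with $q\equiv1\pmod p$ prime. So for no $p$ can the constant in Conjecture \ref{conj} be taken smaller than $p^2$.

Theorem \ref{thm-main} also applies, with $\lambda=q$, to the Frobenius groups $C_q\rtimes C_v$ with $q$ prime. As $q\to\infty$, their TPP ratio tends to $v^2$ for odd $v$ and to $v^2/3$ for even $v$. These groups have $\sum_i d_i^3<v|G|$. Hence, for each $v\geq 3$, all but finitely many of them give a nontrivial bound in Theorem \ref{thm-cu}, although we obtain no new bound on $\omega$. Our results leave open the asymptotic value of $\rho(G)$ when $m\geq2$ stays bounded, as it does for the semidihedral groups.

\section{The Proof of Theorems \ref{thm-main} and \ref{thm-dihedral}}

We keep the notation of Theorem \ref{thm-main} throughout. The following standard facts can be found in \cite[Lemmas 2.1 and 3.1]{CU} and \cite[Observation 2.1]{Neu}.

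\begin{knownproposition}\label{basic}
Let $(S,T,U)$ be a TPP triple in $G$.

(i) Every permutation of $(S,T,U)$ is a TPP triple, and so is $(Sr,Tr',Ur'')$ for all $r,r',r''\in G$.

(ii) The product of any two of $|S|$, $|T|$ and $|U|$ is at most $|G|$.
\end{knownproposition}

Note also that if $X,Y,Z\subseteq A$ satisfy $Xr\subseteq S$, $Yr'\subseteq T$ and $Zr''\subseteq U$, then $(X,Y,Z)$ is a TPP triple in the abelian group $A$. Consequently, for every choice of signs,
\begin{equation}\label{direct}
|X\pm Y\pm Z|=|X||Y||Z|.
\end{equation}

Both of our upper bounds come from the next lemma. Splitting a triple along cosets goes back to Neumann \cite{Neu}, and the three disjoint sets in the proof are adapted from those used for subgroups in \cite[Lemma 3.3]{Mur}.

\begin{lemma}\label{lem-pack}
Let $(S,T,U)$ be a TPP triple in $G$. For $l\in K$, let $s_l$, $t_l$ and $u_l$ be the numbers of elements of $S$, $T$ and $U$ in the coset $l$. Let $g\in K\setminus\{1\}$ and $\epsilon\in\{1,-1\}$ satisfy $|(g-\epsilon)A|=m$. Then, for all $i,j,k\in K$,
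\begin{equation}\label{pack}
s_it_ju_k+\frac1m\,s_it_{gj}u_{gk}+\frac1m\,s_{gi}t_ju_{gk}\leq |A|.
\end{equation}
\end{lemma}

\begin{proof}
After translating the three sets on the right, we may assume $i=j=k=1$. Let $S_l$, $T_l$ and $U_l$ be the parts of $S$, $T$ and $U$ in the coset $l$, and consider the following subsets of $A$:
$$B_0=S_1+T_1-U_1,\qquad B_1=S_1+U_g^{-1}T_g,\qquad B_2=T_1+U_g^{-1}S_g.$$

We claim that they are pairwise disjoint. A common element of $B_0$ and $B_1$ gives $s'+t'-u=s+(u')^{-1}t$, where $s,s',t',u$ lie in $A$ and $t,u'$ lie in the coset $g$. This rearranges to (\ref{tpp}), so $t=t'$, contrary to $g\neq1$. Exchanging $S$ and $T$ shows that $B_0\cap B_2=\emptyset$. A common element of $B_1$ and $B_2$ gives $s'+u^{-1}t'=t+(u')^{-1}s$, where $s',t$ lie in $A$ and $s,t',u,u'$ lie in the coset $g$. Then $u^{-1}t't^{-1}=(u')^{-1}s(s')^{-1}$, that is,
$$s's^{-1}\,u'u^{-1}\,t't^{-1}=1.$$
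Since $(S,U,T)$ is a TPP triple, this forces $s=s'$, which is again impossible.

It remains to estimate the sizes. By (\ref{direct}), we have $|B_0|=s_1t_1u_1$. Write $T_g=Yr$ and $U_g=Zr$, with $Y,Z\subseteq A$ and $r$ in the coset $g$. Then $B_1=S_1+g^{-1}(Y-Z)$. Modulo the subgroup $L=(g-\epsilon)A=(g^{-1}-\epsilon)A$, we have $g^{-1}a\equiv\epsilon a$ for all $a\in A$. Hence $B_1+L\supseteq S_1+\epsilon(Y-Z)$, and (\ref{direct}) gives $m|B_1|\geq s_1t_gu_g$. In the same way $m|B_2|\geq s_gt_1u_g$, and (\ref{pack}) follows.
\end{proof}

For the lower bound, we use a device from \cite[Section 2]{CKSU}: in each unwanted instance of (\ref{tpp}), some coordinate should occur in exactly one term, so that deleting a few values of that coordinate removes all solutions. As $A$ may have no direct factors at all, we will build approximate coordinates from characters.

Let $\T=\R/\Z$, and let $\|x\|$ be the distance from $x\in\T$ to $0$. By a \emph{character} we now mean a homomorphism $A\to\T$. A \emph{relation} among characters $\phi_1,\ldots,\phi_v$ is a vector $n\in\Z^v$ with $\sum_k n_k\phi_k=0$. The \emph{height} of a vector is the largest absolute value of its entries. We need a quantitative form of Kronecker's theorem, which we prove by the classical Fej\'er kernel argument of Bohr and Jessen \cite{BJ}.

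\begin{lemma}\label{lem-kron}
Let $\phi_1,\ldots,\phi_v$ be characters, let $\theta\in\T^v$, and let $N\geq1$ be an integer. Suppose $\sum_k n_k\theta_k=0$ for every relation $n$ of height at most $N$. Then there is an $a\in A$ with $\|\phi_k(a)-\theta_k\|\leq\sqrt{v/N}$ for all $k$.
\end{lemma}

\begin{proof}
The kernel $F(x)=\sum_{|n|<N}(1-|n|/N)e^{2\pi i nx}$ satisfies $0\leq F(x)\leq 1/(4N\|x\|^2)$. Let $\mu$ be the average of $\prod_k F(\phi_k(a)-\theta_k)$ over $a\in A$, and let $\mu_j$ be the same average with the $j$th factor omitted. By orthogonality and the hypothesis, $\mu$ is the sum of $\prod_k(1-|n_k|/N)$ over all relations $n$ of height less than $N$, and $\mu_j$ is the part of this sum with $n_j=0$. Thus $1\leq\mu_j\leq\mu$. If the conclusion fails, then for every $a$ some factor is at most $1/(4v)$. This gives $\mu\leq\frac1{4v}\sum_j\mu_j\leq\mu/4$, a contradiction.
\end{proof}

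If $\lambda\geq 3$, then $K$ acts faithfully on $A$. The elements of $K$ acting as $\pm1$ then form a central subgroup $I$, with $I=\{1\}$ if $\kappa=1$, and $I=\{1,\iota\}$ if $\kappa=3$. We write $k\sim k'$ when $kI=k'I$.

\begin{lemma}\label{lem-char}
For each integer $D\geq1$, there is a constant $c=c(v,D)>0$ with the following property. If $\lambda$ is sufficiently large in terms of $v$ and $D$, then there exist an integer $H\geq\lambda^c$, a character $\chi$ of order greater than $H^D$, and vectors $w^g\in\Z^K$, for $g\in K$, such that

(i) $w^g$ has height at most $H^{4v}$, and $w^g_k=0$ if and only if $k\sim g$;

(ii) for all $g\in K$ and $\theta\in\R$, there is an $a\in A$ with $\|\chi(ka)-\theta w^g_k\|\leq H^{-D}$ for all $k\in K$.
\end{lemma}

\begin{proof}
Put $H_0=\lceil\lambda^c\rceil$, $H_{t+1}=H_t^{2D+1}$ and $B=H_{v+1}^{v+1}$. We fix $c$ so small that $B^{v+3}\leq\lambda$ for all large $\lambda$, and we take $\lambda$ so large that $H_0>\max\{v!,\,20v^2\}$.

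We first choose $\chi$. Let $k\not\sim k'$, and let $n,n'$ be integers of absolute value at most $B$, not both zero. The group $(nk+n'k')A$ is isomorphic to $(n+n'g)A$, where $g=k^{-1}k'\notin I$. If $|n|=|n'|$, then the latter group is $n(g\pm1)A$, whose exponent is at least $\lambda/B$. If $|n|\neq|n'|$, then, since $g^v=1$, it contains $(n^v-(-n')^v)A$, whose exponent is at least $\lambda/(2B^v)$. So each of these groups has order at least $B^3/2$, and the same is true of $nA$ for $1\leq n\leq B$. Altogether we have listed at most $10v^2B^2$ subgroups. A uniformly random character vanishes on a subgroup $L$ with probability $1/|L|$, so some character $\chi$ vanishes on none of them.

From now on, relations are among the $v$ characters $a\mapsto\chi(ka)$, $k\in K$. By the choice of $\chi$, its order exceeds $B$, and no nonzero relation of height at most $B$ is supported in a pair $\{k,k'\}$ with $k\not\sim k'$.

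Let $W_t\subseteq\Q^K$ be the span of the relations of height at most $H_t$. These spaces increase with $t$, so $W_t=W_{t+1}$ for some $t\leq v$. Put $H=H_t$, $W=W_t$ and $E=W^\perp$, and note that $H^D\leq B$. Form a matrix whose rows are relations of height at most $H$ and make up a basis of $W$.

Suppose $W$ contains a nonzero vector supported in $\{k,k'\}$, where $k\not\sim k'$. Then the rows become dependent when columns $k$ and $k'$ are deleted. By Cramer's rule, some nonzero integer combination of the rows is supported in $\{k,k'\}$ and has height at most $v!H^v\leq B$. This contradicts the choice of $\chi$. Therefore the coordinates $k$ and $k'$ are linearly independent on $E$ whenever $k\not\sim k'$.

Again by Cramer's rule, $E$ has a basis of integer vectors of height at most $v!H^v\leq H^{v+1}$. Fix $g\in K$. For each $k\not\sim g$, there are basis vectors $w,w'$ with $w_gw'_k-w'_gw_k\neq0$. Then $e^k=w_gw'-w'_gw$ vanishes in coordinate $g$ but not in coordinate $k$. Now consider $w^g=\sum_{k\not\sim g}n_ke^k$. The product of its coordinates $k\not\sim g$ is a nonzero polynomial of degree less than $v$ in the $n_k$, so it is nonzero for some choice of $n_k\in\{0,\ldots,v\}$. For this choice, $w^g\in E$ has height at most $2v^2H^{2v+2}\leq H^{4v}$, and $w^g_g=0$. If $\kappa=3$, then $\chi(ga)+\chi(\iota ga)=0$ is a relation of height $1$, so $w^g_{\iota g}=0$ as well. This proves (i).

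Every relation of height at most $H_{t+1}=H^{2D+1}$ lies in $W$, and is therefore orthogonal to $\theta w^g$. Since $\sqrt{v/H^{2D+1}}\leq H^{-D}$, Lemma \ref{lem-kron} gives (ii).
\end{proof}

We can now prove both theorems. The upper bounds occupy STEPS 1 and 2, and the construction occupies STEPS 3 to 5.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-dihedral}]
\mbox{}

\textbf{STEP 1: } We prove (\ref{upper}). Let $(S,T,U)$ be a TPP triple and put $V=|S||T||U|$. Summing (\ref{pack}) over all $i,j,k\in K$ gives
$$\Big(1+\frac2m\Big)V\leq v^3|A|=v^2|G|,$$
which is the first inequality. The second holds because $\kappa=3$ implies $m=1$.

\medskip

\textbf{STEP 2: } We prove Theorem \ref{thm-dihedral}. Here $K=\{1,g\}$, $m=1$ and $|A|=n$. Summing (\ref{pack}) over $j$ and $k$ only, we find that $(2s_i+s_{gi})|T||U|\leq4n$ for both values of $i$. Equivalently,
\begin{equation}\label{parity}
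3V+|s_1-s_g|\,|T||U|\leq 8n.
\end{equation}
If $4$ divides $V$, then (\ref{parity}) gives $V\leq4\lfloor2n/3\rfloor$. If one of the three sets is a singleton, then Proposition \ref{basic} gives $V\leq2n\leq4\lfloor2n/3\rfloor$. In the remaining case, at least two of the sets have odd size, and after a permutation we may assume that these are $S$ and $T$. Then $s_1\neq s_g$, $|T|\geq3$ and $|U|\geq2$, so (\ref{parity}) gives
$$3V\leq8n-6\leq12\lfloor2n/3\rfloor+2.$$
As $V$ is an integer, $V\leq4\lfloor2n/3\rfloor$. Example 2 shows that equality is attained in $D_{2n}$.

\medskip

\textbf{STEP 3: } We turn to (\ref{lower}), and begin by rewriting (\ref{tpp}) as an equation in $A$. By enlarging $C$, we may assume that $\lambda$ is sufficiently large in terms of $v$. All implied constants below depend only on $v$.

Choose a representative $r_l$ of each coset $l\in K$. If $\kappa=3$, fix an element $r$ of the coset $\iota$, and make the choice within each pair $\{l,\iota l\}$ so that $r_{\iota l}=r^{\pm1}r_l$. Our triple will have the form
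\begin{equation}\label{triple}
S=\bigcup_{l\in K}X_lr_l,\qquad T=\bigcup_{l\in K}Yr_l,\qquad U=\bigcup_{l\in K}Zr_l,
\end{equation}
with $X_l,Y,Z\subseteq A$. Given a solution of (\ref{tpp}), write
$$s'=x'r_{i'},\quad s=xr_i,\quad t'=y'r_{j'},\quad t=yr_j,\quad u'=z'r_{k'},\quad u=zr_k,$$
and call $\sigma=(i',i,j',j,k',k)$ its \emph{type}. Since $i'i^{-1}j'j^{-1}k'k^{-1}=1$ in $K$, there are $v^5$ possible types. To each type we attach
$$f=i'i^{-1}\in K,\qquad g=i'i^{-1}j'j^{-1}\in K,\qquad c_\sigma=r_{i'}r_i^{-1}r_{j'}r_j^{-1}r_{k'}r_k^{-1}\in A.$$
Moving the representatives to the right turns (\ref{tpp}) into
\begin{equation}\label{eq-A}
(x'-z)+f(y'-x)+g(z'-y)+c_\sigma=0,
\end{equation}
where $x'\in X_{i'}$, $x\in X_i$, $y,y'\in Y$ and $z,z'\in Z$.

Let $\Sigma$ be the set of types for which $f$ and $g$ are not both in $I$. Call $\sigma\in\Sigma$ of the \emph{first kind} if $g\not\sim1$ and $g\not\sim f$, and of the \emph{second kind} otherwise. For the second kind we have $f\not\sim1$, and exactly one of $g\sim1$ and $g\sim f$ holds.

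\medskip

\textbf{STEP 4: } We define the sets $X_l$, together with sets $Y^*$ and $Z^*$ from which $Y$ and $Z$ will be selected. Apply Lemma \ref{lem-char} with $D=4v(2v^5+4)$, and put
$$M=H^{4v},\qquad\delta=M^{-2},\qquad\text{so that}\quad H^D=M^{2v^5+4}.$$
Since $M$ is large, we can choose distinct primes $M_\sigma\in(M,2M]$ for $\sigma\in\Sigma$. Let $P\leq M^{2v^5}$ be their product, let $P_\sigma=P/M_\sigma$, and define the characters
$$\xi_\sigma=P_\sigma\chi,\qquad\eta=2P\chi.$$

For each $\sigma\in\Sigma$ we define two vectors $\alpha^\sigma,\gamma^\sigma\in\Z^K$, a set $\mathcal D_\sigma$ of \emph{digit pairs}, and a set $J(\sigma,l)\subseteq K$ for every $l\in K$. If $\sigma$ is of the first kind, then
$$\alpha^\sigma=0,\qquad\gamma^\sigma=w^g,\qquad\mathcal D_\sigma=\{0\}\times\{0,\ldots,M_\sigma-1\},$$
with $J(\sigma,i')=\{1\}$ and $J(\sigma,l)=\{f\}$ for $l\neq i'$. If $\sigma$ is of the second kind, then
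$$\alpha^\sigma=w^f,\qquad\gamma^\sigma=w^1,\qquad\mathcal D_\sigma=\{0,\ldots,M_\sigma-1\}^2,$$
with $J(\sigma,l)=\{1,f\}$ for all $l$. By Lemma \ref{lem-char}(i), the nonzero entries of these vectors are units modulo $M_\sigma$, and the following hold for both kinds.

\smallskip

(a) Exactly one of $\gamma^\sigma_1$, $\alpha^\sigma_f$, $\gamma^\sigma_g$ and $\alpha^\sigma_g$ is nonzero. It is $\gamma^\sigma_1$ for the first kind. For the second kind, it is $\alpha^\sigma_g$ if $g\sim1$, and $\gamma^\sigma_g$ if $g\sim f$.

(b) For each $l\in K$, the map $(y_\sigma,z_\sigma)\mapsto(y_\sigma\alpha^\sigma_h+z_\sigma\gamma^\sigma_h)_{h\in J(\sigma,l)}$ is a bijection from $\mathcal D_\sigma$ to $(\Z/M_\sigma\Z)^{J(\sigma,l)}$.

(c) We have $1\in J(\sigma,i')$ and $f\in J(\sigma,i)$. (Note that $i=i'$ implies $f=1$.)

\smallskip

By Lemma \ref{lem-char}(ii), there are $a_\sigma,b_\sigma\in A$ with
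$$\|\chi(ha_\sigma)-\alpha^\sigma_h/M_\sigma\|\leq H^{-D}\quad\text{and}\quad\|\chi(hb_\sigma)-\gamma^\sigma_h/M_\sigma\|\leq H^{-D}\quad\text{for all }h\in K,$$
where we take $a_\sigma=0$ for the first kind. Consider any element $d=\sum_{\sigma\in\Sigma}(y_\sigma a_\sigma+z_\sigma b_\sigma)$ with integer coefficients of absolute value at most $2M$. Each $P_\sigma$ is divisible by all the primes other than $M_\sigma$, and $2P\cdot2v^5\cdot2M\cdot H^{-D}\leq\delta$. Hence, for all $\sigma\in\Sigma$ and $h\in K$,
\begin{equation}\label{digits}
\Big\|\xi_\sigma(hd)-\frac{P_\sigma}{M_\sigma}\big(y_\sigma\alpha^\sigma_h+z_\sigma\gamma^\sigma_h\big)\Big\|\leq\delta\qquad\text{and}\qquad\|\eta(d)\|\leq\delta.
\end{equation}

If $\kappa=1$, put $A_0=A$ and $y_0=z_0=0$. If $\kappa=3$, put
$$A_0=\{x\in A\mid\|\eta(x)\|\leq\tfrac16-5\delta\},$$
and choose $y_0,z_0\in A$ with $\|\eta(y_0)-\frac13\|\leq\delta$ and $\|\eta(z_0)-\frac23\|\leq\delta$. This is possible because $\eta$ has order at least $H^D/(2P)\geq1/\delta$. For the same reason, $|A_0|\geq(1/\kappa-O(\delta))|A|$. Let $Y^*$ and $Z^*$ consist of the elements
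$$y=y_0+\sum_{\sigma\in\Sigma}y_\sigma a_\sigma\qquad\text{and}\qquad z=z_0+\sum_{\sigma\in\Sigma}z_\sigma b_\sigma,$$
respectively, where the digits satisfy $(y_\sigma,z_\sigma)\in\mathcal D_\sigma$. The total number of ways to choose all the digits is $R=\prod_{\sigma}|\mathcal D_\sigma|$.

Finally, for $l\in K$, $\sigma\in\Sigma$ and $h\in J(\sigma,l)$, take a closed arc $\Gamma(\sigma,h,l)\subseteq\T$ of length $1/M_\sigma-2\delta$, and put
$$X_l=\{x\in A_0\mid\xi_\sigma(hx)\in\Gamma(\sigma,h,l)\text{ for all }\sigma\in\Sigma\text{ and }h\in J(\sigma,l)\}.$$
If the arcs are placed independently and uniformly at random, then the expected size of $X_l$ is $|A_0|\prod_\sigma(1/M_\sigma-2\delta)^{|J(\sigma,l)|}$. By (b), we have $\prod_\sigma M_\sigma^{|J(\sigma,l)|}=R$. So we can fix the arcs, separately for each $l$, in such a way that
\begin{equation}\label{size-X}
|X_l|\geq\big(1-O(1/M)\big)\frac{|A|}{\kappa R}.
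\end{equation}

\medskip

\textbf{STEP 5: } We examine the solutions of (\ref{eq-A}) of a given type $\sigma$, with $y,y'\in Y^*$ and $z,z'\in Z^*$.

\medskip

\emph{CASE 5.1:} $f=g=1$. Then $i=i'$, $j=j'$, $k=k'$ and $c_\sigma=0$. The equation becomes $d=x-x'$, where $d=(y'-y)+(z'-z)$ and $x,x'\in X_i$. Let $\tau\in\Sigma$ and $h\in J(\tau,i)$. The definition of $X_i$ gives $\|\xi_\tau(hd)\|\leq1/M_\tau-2\delta$. By (\ref{digits}), the number
$$\frac{P_\tau}{M_\tau}\big((y'_\tau-y_\tau)\alpha^\tau_h+(z'_\tau-z_\tau)\gamma^\tau_h\big)$$
is at distance less than $1/M_\tau$ from an integer, and so it is an integer. As $P_\tau$ is a unit modulo $M_\tau$, property (b) shows that $y'_\tau=y_\tau$ and $z'_\tau=z_\tau$. This holds for every $\tau$, so $y=y'$, $z=z'$ and $x=x'$, and the solution is trivial.

The same argument with $d=0$ shows that the elements of $Y^*$ and $Z^*$ determine their digits. In particular, $|Y^*||Z^*|=R$.

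\medskip

\emph{CASE 5.2:} $f,g\in I$, not both equal to $1$. Then $\kappa=3$, and we identify $f$ and $g$ with the signs by which they act. The three elements $i'i^{-1}$, $j'j^{-1}$ and $k'k^{-1}$ lie in $I$, so $c_\sigma$ is a power of $r$ by our choice of representatives. Thus $r$ both centralizes and inverts $c_\sigma$, which gives $2c_\sigma=0$ and $\eta(c_\sigma)=0$.

By (\ref{digits}), the character $\eta$ is within $2\delta$ of $\frac13$ on $Y^*$, and within $2\delta$ of $\frac23$ on $Z^*$. So $\eta(-z+fy'+gz'-gy)$ is within $8\delta$ of $(f+g-2)/3$, which equals $-\frac23$ or $-\frac43$. It follows that
$$\|\eta(-z+fy'+gz'-gy)\|\geq\tfrac13-8\delta.$$
On the other hand, $x,x'\in A_0$ gives $\|\eta(x'-fx)\|\leq\frac13-10\delta$. Hence (\ref{eq-A}) has no solution in this case.

\medskip

\emph{CASE 5.3:} $\sigma\in\Sigma$. Apply $\xi_\sigma$ to (\ref{eq-A}). By (c), we have $\xi_\sigma(x')\in\Gamma(\sigma,1,i')$ and $\xi_\sigma(fx)\in\Gamma(\sigma,f,i)$. The contributions of $c_\sigma$, $y_0$ and $z_0$ depend only on $\sigma$. Using (\ref{digits}) for each of $z-z_0$, $y'-y_0$, $z'-z_0$ and $y-y_0$, we find that
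$$\frac{P_\sigma}{M_\sigma}\big(-z_\sigma\gamma^\sigma_1+y'_\sigma\alpha^\sigma_f+z'_\sigma\gamma^\sigma_g-y_\sigma\alpha^\sigma_g\big)$$
lies in an arc of $\T$ that depends only on $\sigma$ and has length
$$2(1/M_\sigma-2\delta)+8\delta<3/M_\sigma.$$
This arc contains at most three multiples of $1/M_\sigma$. By (a), exactly one of the four digits has a nonzero coefficient, and this coefficient is a unit modulo $M_\sigma$. So that digit takes at most three values over all solutions of type $\sigma$. We call these values \emph{forbidden} for the $\sigma$-digit of $Y^*$ or of $Z^*$, according to the set to which the digit belongs.

\medskip

Let $Y\subseteq Y^*$ and $Z\subseteq Z^*$ consist of the elements with no forbidden digit. By the three cases above, the sets (\ref{triple}) then form a TPP triple. For each $\sigma\in\Sigma$ we have removed at most three of the $M_\sigma$ values of one digit, so $|Y||Z|\geq(1-3/M)^{v^5}R$. Together with (\ref{size-X}), this gives
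$$|S||T||U|=v^2|Y||Z|\sum_{l\in K}|X_l|\geq\big(1-O(1/M)\big)\frac{v^3|A|}{\kappa}=\big(1-O(1/M)\big)\frac{v^2}{\kappa}\,|G|.$$
Since $M\geq\lambda^c$, where $c$ depends only on $v$, this proves (\ref{lower}).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BJ} H. Bohr and B. Jessen, One more proof of Kronecker's theorem, \emph{J. London Math. Soc.} \textbf{7} (1932), 274--275.

\bibitem{CKSU} H. Cohn, R. Kleinberg, B. Szegedy and C. Umans, Group-theoretic algorithms for matrix multiplication, in \emph{Proc. 46th IEEE Symposium on Foundations of Computer Science} (2005), 379--388.

\bibitem{CU} H. Cohn and C. Umans, A group-theoretic approach to fast matrix multiplication, in \emph{Proc. 44th IEEE Symposium on Foundations of Computer Science} (2003), 438--449.

\bibitem{HM} I. Hedtke and S. Murthy, Search and test algorithms for triple product property triples, \emph{Groups Complex. Cryptol.} \textbf{4} (2012), 111--133; arXiv:1104.5097.

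\bibitem{Mur} S. R. Murthy, A note on the triple product property for finite groups with abelian normal subgroups of prime index, arXiv:2512.16730 (2025).

\bibitem{Neu} P. M. Neumann, A note on the triple product property for subsets of finite groups, \emph{LMS J. Comput. Math.} \textbf{14} (2011), 232--237.

\end{thebibliography}

\end{document}
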